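# Factorization through Thullen domains and the geometry of the branch locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a proper holomorphic mapping of a smoothly bounded domain in $\mathbb C^n$ onto the unit ball. For $n\ge3$ we give a necessary and sufficient condition on the branch locus for $f$ to factor through a Thullen domain. In particular, if the branch locus is biholomorphic to a ball, then the source is a Thullen domain. For $n=2$ we show that the factorization theorem of Kim, Landucci and Spiro is false as stated, and we determine the missing hypothesis.

## 1. Introduction

Let $B=B^n$ be the unit ball of $\mathbb C^n$, $n\ge 2$, and write $z=(z_1,z')$. For $k\ge2$, the Thullen domain and its standard mapping onto the ball are
$$\mathcal E_k=\{|z_1|^{2k}+|z'|^2<1\},\qquad \varphi_k(z)=(z_1^k,z').$$
Let $D\subset\mathbb C^n$ be a bounded domain and $f:D\to B$ a proper holomorphic mapping. The *branch locus* $Z_f$ is the zero set of $J=\det f'$. We say that $f$ *factors through* $\mathcal E_k$ if $f=\alpha\circ\varphi_k\circ g$ with $\alpha\in\operatorname{Aut}B$ and $g:D\to\mathcal E_k$ proper and holomorphic.

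Kim, Landucci and Spiro [KLS] considered simply connected domains in $\mathbb C^2$ with real analytic boundary. Their Theorem 1 asserts that $f$ factors through $\mathcal E_k$ if $Z_f$ has a component $V$ of multiplicity $k$ whose boundary is connected, avoids the singular points of $Z_f$, and is the full preimage of its image. Their Theorem 2 asserts that $D\cong\mathcal E_k$ if, in addition, $f$ has degree $k$. The mapping
$$f_*(z)=(z_1^k+z_2^2,\ z'),\qquad D_*=\{|f_*|<1\}\tag{1.1}$$
satisfies all these hypotheses and neither conclusion (7.3 Example). The reason is that its critical values form the parabola $y_1=y_2^2$, whereas those of $\alpha\circ\varphi_k$ lie on a line.

In higher dimensions, which [KLS] left open, the intrinsic geometry of the branch locus decides the question.

**Theorem 1.** *Let $n\ge3$ and $k\ge2$. Let $D\subset\mathbb C^n$ be a bounded domain with $C^\infty$ boundary and $H^1(D;\mathbb Z/k)=0$. A proper holomorphic mapping $f:D\to B^n$ factors through $\mathcal E_k$ if and only if $Z_f$ has an irreducible component $V$ such that*

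1. *the multiplicity of $f$ along every component of $f^{-1}(f(V))$ is divisible by $k$;*
2. *$V$ admits a proper holomorphic mapping onto $B^{n-1}$.*

*If $\partial D$ is real analytic, then the factor $g$ extends holomorphically across $\partial D$, and (2) can be replaced by the local condition*

(2′) *$\overline V\cap\partial D$ contains the image of an open piece of the sphere $S^{2n-3}$ under a smooth CR embedding.*

Condition (1) follows from the preimage hypothesis of [KLS] (6.2 Remark). No smoothness of $V$ or connectedness of its boundary is required. Condition (2′) holds automatically when $n=2$, so (1.1) shows that the range $n\ge3$ is optimal. The hypothesis on $H^1$ cannot be dropped (7.4 Example), but it is not needed for the following characterization.

**Theorem 2.** *Let $n\ge3$, and let $D\subset\mathbb C^n$ be a bounded domain with $C^\infty$ boundary. Then $D$ is biholomorphic to a Thullen domain if and only if it admits a proper holomorphic mapping onto $B^n$ whose branch locus is biholomorphic to $B^{n-1}$. It suffices that the branch locus be irreducible and satisfy (2).*

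For real analytic boundaries, the existence of $f$ need not be assumed.

**Theorem 3.** *Let $n\ge3$, and let $D\subset\mathbb C^n$ be a bounded simply connected pseudoconvex domain with real analytic boundary. Let $W$ be its set of weakly pseudoconvex boundary points. Then $D$ is biholomorphic to a Thullen domain if and only if the following both hold:*

- *$\partial D$ is locally biholomorphic to $S^{2n-1}$ at some point;*
- *$W$ is a connected real analytic submanifold of dimension $2n-3$ that contains a CR embedded open piece of $S^{2n-3}$.*

In dimension two, the role of (2) is taken by one coefficient of the normal form of Barletta and Bedford [BB]. The terminology is explained in 3.3 and 3.4.

**Theorem 4.** *Let $D\subset\mathbb C^2$ be a bounded domain with real analytic boundary, $f:D\to B^2$ a proper holomorphic mapping, and $V$ a component of $Z_f$ of multiplicity $\nu$. Then $f(V)$ lies in a complex line if and only if*

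(2″) *the coefficient $a_{2\nu,3\nu}$ of the normal form of $\partial D$ at a simple branch point of $V$ vanishes identically.*

*Any simple branch point and any normal coordinates may be used. If $H^1(D;\mathbb Z/k)=0$, then $f$ factors through $\mathcal E_k$ if and only if some component of $Z_f$ satisfies (1) and (2″). If $Z_f$ is irreducible and satisfies (2″), then $D\cong\mathcal E_\nu$.*

The normal form used in [KLS] places no condition on this coefficient. The gap in that paper is in the proof of its 4.1 Proposition. There a normalizing map is assumed to carry one defining function into another, although it does so only up to a nonvanishing factor. We know of no earlier correction of [KLS], nor of a higher dimensional version. The work of Giannotti and Spiro [GS] concerns mappings in the other direction, out of pseudoellipsoids.

The rigidity behind Theorem 1 is that of CR mappings between spheres in codimension one, due to Webster [We] and Faran [Fa]. Two obstacles stand in the way of applying it.

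- We do not assume that $f$ extends to the boundary. We obtain enough regularity of the critical values by Bell's method [B1], [B2], which Bedford and Bell [BeB] developed for correspondences.
- For $n=3$, Faran's nonlinear mappings do occur on branch loci (7.5 Example). We exclude them by showing that (1) forces $f(V)$ to be a free divisor in the sense of Saito [Sa]. Related uses of the trace occur in the study of endomorphisms, for differential forms in Kawakami and Totaro [KT] and for Bernstein–Sato polynomials in Broustet and Höring [BH].

The construction of $f$ in Theorem 3 goes back to Pinchuk [Pi].

## 2. Organization of the paper

Section 3 fixes the terminology and states the quoted results on spheres and on boundary extension. Section 4 finds a smooth boundary piece of $f(V)$ and deduces from (2) that $f(V)$ is a hyperplane section or one of three exceptional surfaces. Section 5 proves the freeness statement that eliminates those surfaces. Theorems 1–3 are proved in Section 6. Section 7 contains the proof of Theorem 4 and the examples.

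## 3. Basic terminology and notation

### 3.1 Multiplicities

A proper holomorphic mapping $f:D\to B$ is an open, surjective, finite branched covering. Its degree is denoted by $m$.

Let $V\subset D$ be an irreducible hypersurface. Then $f(V)$ is an irreducible hypersurface. Near a generic point of $V$ there are coordinates in source and target in which $V=\{z_1=0\}$ and
$$f(z)=(z_1^\nu,z').\tag{3.1}$$
The integer $\nu$ is the *multiplicity* of $f$ along $V$. We have $V\subset Z_f$ exactly when $\nu\ge2$.

### 3.2 Flat and exceptional hypersurfaces

A hypersurface of $B$ is *flat* if it is cut out by an affine complex hyperplane. The flat hypersurfaces are the images of $\{y_1=0\}\cap B$ under $\operatorname{Aut}B$. A hypersurface of $B^3$ is *exceptional* if an automorphism carries it onto one of
$$y_2^2=y_1^2y_3,\qquad y_2^2=2y_1y_3,\qquad y_2^3=3\sqrt3\,y_1y_3.\tag{3.2}$$
These three surfaces are irreducible, being the images of $B^2$ under Faran's mappings $(z,zw,w^2)$, $(z^2,\sqrt2zw,w^2)$ and $(z^3,\sqrt3zw,w^3)$.

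Let $n\ge3$, and let $F$ be a nonconstant smooth CR mapping from a connected open piece of $S^{2n-3}$ into $S^{2n-1}$. By [Fo] and [CS], $F$ extends to a proper rational mapping $B^{n-1}\to B^n$ that is holomorphic near the closed ball. Up to automorphisms, this mapping is the linear embedding if $n\ge4$ [We]. If $n=3$, it is the linear embedding or one of the three mappings above [Fa]. We use this in the following form.

**(R)** *There is a function $p$, holomorphic near $\overline B$, such that $p\circ F=0$ and $\{p=0\}\cap B$ is flat or exceptional.*

### 3.3 Real analytic boundaries and simple branch points

Suppose that $\partial D$ is real analytic. The function $-\log(1-|f|^2)$ shows that $D$ is pseudoconvex. Proper holomorphic mappings between bounded pseudoconvex domains with real analytic boundaries extend holomorphically across the boundary [BR], [DF2]. So $f$ extends to a neighborhood $\hat D$ of $\overline D$.

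By Hopf's lemma, $\rho=|f|^2-1$ is a defining function for $\partial D$. Its Levi form is $|df(\xi)|^2$, and $\ker df$ lies in the complex tangent space. Hence the weakly pseudoconvex points are the zeros of $J$ on $\partial D$.

Let $V$ be a component of $Z_f$, and let $\hat V$ be the component of $\{J=0\}\subset\hat D$ containing it. Let $\Sigma\subset\hat V$ be the nowhere dense analytic set where $\{J=0\}$ is singular or $f|_{\hat V}$ is not an immersion. The form (3.1) holds at every point of $\hat V\setminus\Sigma$.

We call the points of $(\overline V\cap\partial D)\setminus\Sigma$ *simple branch points* of $V$. They exist. Otherwise $V\setminus\Sigma$ would be open and closed in the connected manifold $\hat V\setminus\Sigma$, and $\hat V$ would be compact.

At a simple branch point, $\partial\rho/\partial z_1=0$ in the coordinates (3.1). Hence $\{z_1=0\}$ is transversal to $\partial D$, and locally $Z_f=V=\{z_1=0\}\cap D$.

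### 3.4 Normal coordinates in dimension two

Coordinates $(z,w)$ centered at a simple branch point of multiplicity $\nu$ are *normal* if $\partial D$ is given by
$$\operatorname{Re}w=G(z,\bar z,\operatorname{Im}w),\qquad G=|z|^{2\nu}+\sum_{\substack{j,h\ge1\\ j+h>2\nu}}a_{jh}(\operatorname{Im}w)\,z^j\bar z^h,\tag{3.3}$$
with $a_{j\nu}=a_{\nu j}=0$ for $j>\nu$. The normal form of [BB] and [KLS] also requires $a_{2\nu,2\nu}=a_{3\nu,3\nu}=0$, which we shall not need.

## 4. The critical values near the sphere

In this section $\partial D$ is of class $C^\infty$, $V$ is a component of $Z_f$, and $C=f(V)$. Let $A^\infty$ be the ring of holomorphic functions on $B$ that are smooth on $\overline B$. For a polynomial $q$, set
$$Tq(y)=\sum_{f(x)=y}\frac{q(x)}{J(x)}$$
away from the critical values.

**4.1 Lemma.** *$Tq$ extends to an element of $A^\infty$.*

*Proof.* A change of variables gives $\int_B|Tq|^2\le m\int_D|q|^2$, so $Tq$ extends holomorphically to $B$. For each multi-index $\beta$ it also gives
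$$\int_BTq\;\overline{y^\beta}=\int_Dq\;\overline{Jf^\beta}.$$

Let $\delta$ be the distance to $\partial D$, and fix an integer $N$. By Bell's lemma [B1], there is $q_N\in C^\infty(\overline D)$ with $q_N=O(\delta^N)$ such that $q-q_N$ is orthogonal to all square integrable holomorphic functions on $D$. Hopf's lemma, applied to $|f|^2-1$, gives $\delta\lesssim1-|f|$. By the Cauchy–Schwarz inequality and polar coordinates,
$$\Big|\int_BTq\;\overline{y^\beta}\Big|\lesssim\int_D(1-|f|)^N|f^\beta||J|\lesssim\Big(\int_B(1-|y|)^{2N}|y^\beta|^2\Big)^{1/2}\lesssim(1+|\beta|)^{-N}\|y^\beta\|_{L^2(B)},$$
with constants independent of $\beta$.

Thus the coefficients of $Tq$ in the orthonormal basis $y^\beta/\|y^\beta\|$ decay faster than any power of $|\beta|$. Each $C^j(\overline B)$ norm of these basis elements grows at most polynomially in $|\beta|$. The lemma follows. ∎

**4.2 Lemma.** *There are $u,a\in A^\infty$ with the following properties.*

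(a) *$u$ vanishes on $C$, and $du$ does not vanish at all points of $C$.*

(b) *$a|_C\not\equiv0$, and all fibers of $f$ over $C\cap\{a\ne0\}$ have the same cardinality.*

*Proof.* Let $d$ be the largest cardinality of a fiber over $C$. Choose a linear function $\ell$ that is injective on one such fiber and on one fiber of cardinality $m$. Counting multiplicities, write
$$P(X,y)=\prod_{f(x)=y}(X-\ell(x))=X^m+\sum_{i<m}c_i(y)X^i .$$
The $c_i$ are holomorphic on $B$. Since $P(\ell,f)=0$, we have
$$\sum_{i<m}c_i\,T(\ell^{i+j})=-T(\ell^{m+j}),\qquad 0\le j<m .$$
The determinant $\Delta$ of this linear system belongs to $A^\infty$. At a regular value it equals $\prod J(x)^{-1}$ times the discriminant of $P$, so $\Delta\not\equiv0$. By Cramer's rule, $\Delta c_i\in A^\infty$.

The discriminant of $P$ vanishes on $C$. Multiplying it by a power of $\Delta$ gives a nonzero element of $A^\infty$ that vanishes on $C$. Differentiate this element one time fewer than its generic order of vanishing along $C$. A suitable such derivative is a function $u$ satisfying (a).

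Since $C$ is irreducible, the restrictions of $A^\infty$ to $C$ form an integral domain. Let $K$ be its field of fractions. Choose $\beta$ of least length with $\partial^\beta\Delta|_C\not\equiv0$. Leibniz's rule gives $\partial^\beta(\Delta c_i)=c_i\,\partial^\beta\Delta$ on $C$. Hence $c_i|_C\in K$.

Let $\pi_i$ be the $i$-th power sum of the roots of $P$, and put $e=\det(\pi_{i+j})_{0\le i,j<d}$. Over a point $y\in C$ there are at most $d$ distinct roots. By Vandermonde's formula, there are exactly $d$ if and only if $e(y)\ne0$. Thus $e|_C$ is a nonzero element of $K$, say $be=a$ on $C$ with $a,b\in A^\infty$ and $a|_C\not\equiv0$. This $a$ satisfies (b). ∎

**4.3 Proposition.** *After a permutation of the target coordinates, there are an open set $U\subset\mathbb C^{n-1}$ and a function $h\in C^\infty(U)$ with the following properties. Put $r(x)=|h(x)|^2+|x|^2-1$.*

(a) *$M=\{r=0\}$ is a nonempty smooth strictly pseudoconvex hypersurface. The set $\Omega=\{r<0\}$ is connected, and $h$ is holomorphic on it.*

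(b) *There is a holomorphic mapping $s:\Omega\to V$ with $f(s(x))=(h(x),x)$.*

*Proof.* We may assume that $v=a\,\partial u/\partial y_1$ does not vanish identically on $C$. By the maximum principle on $C$, there is a point $y^0\in\overline C\cap\partial B$ with $v(y^0)\neq0$.

Extend $u$ smoothly to $\mathbb C^n$. Its differential at $y^0$ is complex linear. So in a small product neighborhood $U_1\times U'$ of $y^0$, its zero set is the graph of a smooth function $h:U'\to U_1$. We take the neighborhood so small that $v$ has no zeros in its intersection with $\overline B$. The function $h$ is holomorphic where $r<0$. By dimension, $C\cap(U_1\times U')$ is the graph of $h$ over a union $\Omega_0$ of components of $\{r<0\}$.

Take a point of $\Omega_0$ very near $(y^0)'\in\partial\Omega_0$, and the largest open ball about it contained in $\Omega_0$. The boundary of this ball contains a point $x^0\in U'\cap\partial\Omega_0$, at which $r=0$. Since $r$ is subharmonic and negative in the ball, Hopf's lemma gives $dr(x^0)\ne0$.

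Choose a neighborhood $U$ of $x^0$ on which $dr\ne0$ and for which $\Omega=U\cap\{r<0\}$ is connected and simply connected. Then $\Omega\subset\Omega_0$. The inequality $i\partial\bar\partial r\ge i\partial\bar\partial|x|^2$ holds on $\Omega$, hence on $M$. This proves (a).

All fibers over the graph of $h|_\Omega$ have $d$ points. Near each point of such a fiber, $f$ is a branched covering onto a neighborhood of the image point. Consequently each nearby fiber over the graph has exactly one point there. That point is the average of the local fiber counted with multiplicity, so it depends holomorphically on $x\in\Omega$.

Simple connectivity now gives holomorphic mappings $s_1,\dots,s_d:\Omega\to D$ that exhaust these fibers. The analytic sets $s_i^{-1}(V)$ cover $\Omega$, so one of them equals $\Omega$. This proves (b). ∎

**4.4 Theorem.** *Let $n\ge3$. Suppose that $V$ satisfies (2), or that $\partial D$ is real analytic and $V$ satisfies (2′). Then $C=f(V)$ is flat or exceptional.*

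*Proof.* Suppose first that $\psi:V\to B^{n-1}$ is proper. It is a finite branched covering. Away from a nowhere dense analytic set, the function
$$\lambda(\zeta)=\max\{|f(x)|^2-1:\ x\in\psi^{-1}(\zeta)\}$$
is plurisubharmonic and negative. It extends to a plurisubharmonic function on $B^{n-1}$, which is negative by the maximum principle. Hopf's lemma therefore gives
$$1-|\psi|\lesssim1-|f|^2$$
on a dense subset of $V$, and so on all of $V$.

Put $\chi=\psi\circ s$, with $s$ as in 4.3 Proposition. Near a point of $M$, let $\delta$ denote the distance to $M$. Then $1-|\chi|\lesssim|r|\lesssim\delta$. The Schwarz–Pick lemma on balls of radius $\delta$ gives
$$|d\chi|\le(1-|\chi|^2)^{1/2}\,\delta^{-1}\lesssim\delta^{-1/2}.$$
By the Hardy–Littlewood lemma, $\chi$ extends continuously to $M$. Its boundary values define a continuous CR mapping into $S^{2n-3}$. This mapping is nonconstant, since otherwise $\chi$ would be a constant of norm one.

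By the theorem of Pinchuk and Tsyganov [PT], a nonconstant continuous CR mapping between smooth strictly pseudoconvex hypersurfaces of $\mathbb C^{n-1}$, $n-1\ge2$, is a smooth local diffeomorphism. Compose a local inverse of $\chi|_M$ with $x\mapsto(h(x),x)$, and apply (R). The resulting function $p(h(x),x)$ vanishes on an open piece of $M$, hence on $\Omega$. So $p$ vanishes on $C$. By irreducibility, $C=\{p=0\}\cap B$.

Now suppose that $\iota$ is an embedding as in (2′). Its image has real dimension $2n-3$, while a proper analytic subset of $\hat V$ has real dimension at most $2n-4$. So a holomorphic function on $\hat D$ that vanishes on the image of $\iota$ vanishes on $V$. It follows first that $f\circ\iota$ is nonconstant. It then follows that the function $p$ given by (R) for $f\circ\iota$ vanishes on $C$. ∎

## 5. Hypersurfaces over which every sheet is ramified

No boundary regularity is used in this section.

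For a reduced hypersurface $C\subset B$, let $\Omega^1(\log C)$ be Saito's sheaf of logarithmic one-forms. Its sections are the meromorphic forms, holomorphic off $C$, that can be written as
$$b_1\frac{dy_1}{y_1}+\sum_{j>1}b_j\,dy_j$$
with holomorphic $b_j$ at each smooth point, where $C=\{y_1=0\}$ locally. This sheaf is coherent and reflexive. Its dual is the sheaf $\operatorname{Der}(-\log C)$ of vector fields tangent to $C$ [Sa]. One calls $C$ *free* if these sheaves are locally free.

**5.1 Proposition.** *If $f^{-1}(C)\subset Z_f$, then $C$ is free.*

*Proof.* Fix $y\in C$ and $x\in f^{-1}(y)$. Restrict $f$ to a branched covering of degree $\mu$ between small neighborhoods of $x$ and $y$. Let $t$ be a reduced equation of $f^{-1}(C)$ near $x$. Write $\operatorname{tr}$ for the sum of the pullbacks by the local inverses of this covering. We claim that
$$\omega\mapsto t\,f^*\omega,\qquad \eta\mapsto\mu^{-1}\operatorname{tr}(\eta/t)$$
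define $\mathcal O_y$-linear mappings
$$\Omega^1(\log C)_y\longrightarrow\Omega^1_x\longrightarrow\Omega^1(\log C)_y .$$

By Riemann's second extension theorem, this can be checked off an analytic set of codimension two. Over $B\setminus C$ there is nothing to prove, since the trace of a holomorphic form is holomorphic.

Over a generic point of $C$, each local piece of $f$ has the form (3.1), where $\nu\ge2$ by hypothesis, and $t$ is a unit times $z_1$. The first mapping has holomorphic values because $z_1f^*(dy_1/y_1)=\nu\,dz_1$. For the second, let $b$ be holomorphic. Then
$$\operatorname{tr}\Big(b\,\frac{dz_1}{z_1}\Big)=\frac{\operatorname{tr}b}{\nu}\,\frac{dy_1}{y_1},\qquad \operatorname{tr}\Big(\frac b{z_1}\,dz_j\Big)=\operatorname{tr}\Big(\frac b{z_1}\Big)dy_j\quad(j>1).$$
The function $\operatorname{tr}(b/z_1)$ is holomorphic: since $\nu\ge2$, summation over the $\nu$-th roots of unity removes the term in $z_1^{-1}$. This proves the claim.

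The composite of the two mappings is the identity. Since $\mathcal O_x$ is Cohen–Macaulay and finite over the regular ring $\mathcal O_y$, it is a free $\mathcal O_y$-module. Hence so is $\Omega^1_x$. Thus $\Omega^1(\log C)_y$ is a direct summand of a finite free module over a local ring, and is free. ∎

**5.2 Corollary.** *If $f^{-1}(C)\subset Z_f$, then $C$ is not exceptional.*

*Proof.* Let $p$ be the defining polynomial of one of the surfaces (3.2). In the local ring $\mathcal O$ at the origin, put $I=(p,\partial_1p,\partial_2p,\partial_3p)$. There is an exact sequence
$$0\to\operatorname{Der}(-\log C)_0\to\mathcal O^4\to\mathcal O\to\mathcal O/I\to0 .$$
If $C$ were free, the Auslander–Buchsbaum formula would give $\operatorname{depth}\mathcal O/I\ge1$.

For the last two surfaces, $\mathcal O/I$ is nonzero and of finite length. For the first, $I=(y_2,y_1y_3,y_1^2)$, and the nonzero class of $y_1$ is annihilated by the maximal ideal. In all three cases the depth is zero. ∎

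**5.3 Proposition.** *Suppose that $m\ge2$ and that all critical values of $f$ lie in one flat or exceptional hypersurface $C$. Then $f=\alpha\circ\varphi_m\circ g$, where $\alpha\in\operatorname{Aut}B$ and $g:D\to\mathcal E_m$ is biholomorphic.*

*Proof.* We first show that $\pi_1(B\setminus C)$ is abelian. This is clear if $C$ is flat. The surfaces (3.2) are weighted homogeneous with positive weights, so for them $\pi_1(B\setminus C)$ is the local fundamental group of the complement at the origin. Away from the origin they have at worst normal crossings. By the theorem of Lê and Saito [LS], the complement of a hypersurface germ with normal crossings in codimension one has abelian local fundamental group.

Since $C$ is irreducible, $\pi_1(B\setminus C)$ is generated by the conjugates of a meridian. It is therefore cyclic, generated by that meridian. The covering
$$D\setminus f^{-1}(C)\to B\setminus C$$
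is connected, so the meridian permutes its $m$ sheets in a single cycle. Hence $f$ has multiplicity $m$ along every component of $f^{-1}(C)$. By 5.2 Corollary, $C$ is flat.

Choose $\alpha$ with $\alpha^{-1}(C)=\{y_1=0\}\cap B$, and put $F=\alpha^{-1}\circ f$. The covering corresponds to the subgroup $m\mathbb Z$ of $\pi_1(B\setminus C)=\mathbb Z$. So $F_1$ has an $m$-th root $g_1$ on $D\setminus f^{-1}(C)$. This root is bounded and thus extends to $D$. The mapping $g=(g_1,F')$ is proper onto $\mathcal E_m$ and has degree one, so it is biholomorphic. ∎

## 6. Factorization through Thullen domains

**6.1 Lemma.** *Let $n\ge2$ and $H^1(D;\mathbb Z/k)=0$. Then $f$ factors through $\mathcal E_k$ if and only if $Z_f$ has a component $V$ that satisfies (1) and has flat image.*

*Proof.* Given such a $V$, choose $\alpha$ so that $F=\alpha^{-1}\circ f$ maps $V$ into $\{y_1=0\}$. By (1), all orders of vanishing of $F_1$ are divisible by $k$. So $F_1$ has local holomorphic $k$-th roots at every point. Their germs form a principal $\mathbb Z/k$-bundle over $D$, which is trivial by hypothesis. If $g_1$ is a global root, then $g=(g_1,F')$ is proper onto $\mathcal E_k$ and $F=\varphi_k\circ g$.

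Conversely, let $f=\alpha\circ\varphi_k\circ g$. Since $g$ is surjective, $\{g_1=0\}$ is nonempty. Any component $V$ of this set has the required properties. ∎

### Proof of Theorem 1

*Step 1. Sufficiency.* Let $V$ satisfy (1) and either (2) or, in the real analytic case, (2′). By 4.4 Theorem, $C=f(V)$ is flat or exceptional. Since $k\ge2$, condition (1) gives $f^{-1}(C)\subset Z_f$. So $C$ is flat by 5.2 Corollary, and 6.1 Lemma gives the factorization. If $\partial D$ is real analytic, $g$ extends by the theorem quoted in 3.3.

*Step 2. Necessity.* By 6.1 Lemma there is a component $V$ satisfying (1) for which $f(V)$ is flat. Then $f$ maps $V$ properly onto $f(V)\cong B^{n-1}$, which gives (2).

If $\partial D$ is real analytic, take a simple branch point of $V$. Near it, $f$ maps $\hat V$ biholomorphically onto an open piece of a hyperplane. It carries $\overline V\cap\partial D$ onto a piece of the $(2n-3)$-sphere in which that hyperplane meets $\partial B$. This gives (2′). ∎

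**6.2 Remark.** Suppose that $\partial D$ is real analytic and that $\Gamma=\overline V\cap\partial D$ satisfies $f^{-1}(f(\Gamma))=\Gamma$, as in [KLS]. Let $V'$ be a component of $f^{-1}(f(V))$. Then $\overline{V'}\cap\partial D\subset\Gamma$, so $J$ vanishes on $V'$ by the maximum principle. A simple branch point of $V'$ then lies in $\overline V$, which forces $V'=V$. Hence (1) holds with $k$ equal to the multiplicity along $V$.

### Proof of Theorem 2

If $g:D\to\mathcal E_k$ is biholomorphic, the branch locus of $\varphi_k\circ g$ is biholomorphic to $B^{n-1}$.

Conversely, let $Z_f$ be irreducible and satisfy (2). By 4.4 Theorem, the set of critical values is flat or exceptional. Then 5.3 Proposition gives $D\cong\mathcal E_m$. ∎

### Proof of Theorem 3

The domain $\mathcal E_k$ satisfies both conditions. A biholomorphism $D\to\mathcal E_k$ and its inverse extend across the boundaries, so the conditions are necessary. We prove that they are sufficient.

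*Step 1. Construction of $f$.* The boundary $\partial D$ is connected. Since $n\ge3$, we have $\pi_1(\partial D)\cong\pi_1(D)=1$; see [NS, §2.3]. The boundary contains no germ of a complex curve [DF1], so it is minimal.

By [SV, Theorem 1.1], a holomorphic germ sending a connected minimal real analytic hypersurface into the sphere continues along every path in that hypersurface, still with values in the sphere. The monodromy theorem and Hartogs' theorem therefore extend the given local equivalence to a mapping $f$ holomorphic near $\overline D$. It is nonconstant and satisfies $|f|=1$ on $\partial D$, so it maps $D$ properly onto $B$.

By 3.3, $W=\{J=0\}\cap\partial D$. If $Z_f$ were empty, $f$ would be biholomorphic. Its inverse would also extend, and $W$ would be empty. Hence $Z_f\ne\emptyset$ and $m\ge2$.

*Step 2. The critical values.* Let $\iota$ be the given CR embedding. Its image is open in $W$. A function holomorphic near $\overline D$ that vanishes on this image vanishes on $W$, by real analyticity. It then vanishes on $Z_f$, by the maximum principle.

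It follows that $f\circ\iota$ is nonconstant. It follows next that the function $p$ given by (R) vanishes on $f(Z_f)$. Now 5.3 Proposition gives $D\cong\mathcal E_m$. ∎

## 7. Dimension two, and examples

**7.1 Proposition.** *Let $n=2$, and let $\partial D$ be real analytic. Normal coordinates exist at every simple branch point. In any normal coordinates, $V=\{z=0\}\cap D$ locally and $f(z,w)=\Phi(z^\nu,w)$ with $\Phi$ locally biholomorphic. Moreover,*
$$a_{2\nu,3\nu}(v)=-2\,\frac{\det(\Phi_w,\Phi_{ww})}{\det(\Phi_z,\Phi_w)}(0,iv).\tag{7.1}$$

*Proof. Step 1. Existence.* By 3.3, $f=\Phi(z^\nu,w)$ in some coordinates. The hypersurface $M'=\Phi^{-1}(S^3)$ is strictly pseudoconvex and transversal to $\{z=0\}$.

The first steps of the Chern–Moser normalization [CM, §3] can be performed along any real analytic curve transversal to the complex tangent spaces. Along $M'\cap\{z=0\}$ they give coordinates $(z^*,w^*)$, with $z^*$ a unit times $z$, in which $M'$ has the form
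$$\operatorname{Re}w^*=|z^*|^2+\sum_{j,h\ge2}b_{jh}(\operatorname{Im}w^*)\,(z^*)^j(\bar z^*)^h.\tag{7.2}$$
Then $(z^*\circ\varphi_\nu)^{1/\nu}$ and $w^*\circ\varphi_\nu$ are normal coordinates for $\partial D$.

*Step 2. The form of $f$.* Let $(z,w)$ be arbitrary normal coordinates. The hypersurface (3.3) is Levi degenerate along $\{z=0,\ \operatorname{Re}w=0\}$. By 3.3 this curve is $\overline V\cap\partial D$, so $\hat V=\{z=0\}$ locally.

Let $\sigma$ generate the local deck group of $f$. It has order $\nu$ and fixes $\hat V$ pointwise. Its eigenvalue in the normal direction is a primitive $\nu$-th root of unity $\epsilon$.

Solve the equation $w+\tau=2G(z,\xi,(w-\tau)/2i)$ in the form $\tau=\Lambda(z,w,\xi)$. Polarizing the two defining functions of $\partial D$ gives
$$\langle f(z,w),f(\bar\xi,\bar\tau)\rangle-1=(\text{unit})\cdot(\tau-\Lambda(z,w,\xi)).\tag{7.3}$$
The left side is invariant under $\sigma$ acting on $(z,w)$, and hence so is $\Lambda$. In particular $w=-\Lambda(z,w,0)$ is invariant.

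Put $t=\nu^{-1}\sum_{j=0}^{\nu-1}\epsilon^{-j}z\circ\sigma^j$. This is a unit times $z$, and $t\circ\sigma=\epsilon t$. So $f$ is a holomorphic function of $(t^\nu,w)$. Consequently the left side of (7.3) is independent of $\xi$ modulo $\xi^\nu$, which gives $\Lambda\equiv-w \pmod{\xi^\nu}$. Since $G$ is divisible by $\xi$, the equation defining $\Lambda$ then gives
$$\Lambda+w\equiv2G(z,\xi,-iw)\pmod{\xi^{\nu+1}}.$$

By normality, the coefficient of $\xi^\nu$ on the right is $2z^\nu$. Hence $z^\nu$ is invariant under $\sigma$, so $\sigma(z,w)=(\epsilon z,w)$ and $f=\Phi(z^\nu,w)$. The mapping $\Phi$ has local degree one. It follows that $M'=\Phi^{-1}(S^3)$ has the form (7.2) in the coordinates $(z,w)$, with $b_{jh}=a_{\nu j,\nu h}$.

*Step 3. The coefficient.* The Segre varieties of $M'$ are the curves $w=w(z)$ defined by
$$w+\tau=2z\xi+2\sum_{j,h\ge2} b_{jh}\big((w-\tau)/2i\big)z^j\xi^h .$$
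At $z=0$ they satisfy
$$w=-\tau,\qquad w'=2\xi,\qquad w''=4\sum_hb_{2h}(-iw)\,\xi^h .$$
The Segre varieties of the sphere are complex lines. So $\gamma(z)=\Phi(z,w(z))$ satisfies $\det(\gamma',\gamma'')=0$.

This determinant is $w''\det(\Phi_z,\Phi_w)$ plus a cubic polynomial in $w'$ with leading coefficient $\det(\Phi_w,\Phi_{ww})$. At $z=0$, the coefficient of $\xi^3$ therefore gives
$$4b_{23}(-iw)\det(\Phi_z,\Phi_w)+8\det(\Phi_w,\Phi_{ww})=0 .$$
This is (7.1). ∎

### Proof of Theorem 4

The immersed curve $w\mapsto\Phi(0,w)$ parametrizes $f(V)$ near a boundary point. It lies in a line exactly when $\det(\Phi_w,\Phi_{ww})(0,\cdot)\equiv0$. By (7.1) and the irreducibility of $f(V)$, condition (2″) is equivalent to the flatness of $f(V)$. The remaining assertions follow from 6.1 Lemma and 5.3 Proposition. ∎

The normal form criterion requires a real analytic boundary. The next criterion, which can also be combined with 6.1 Lemma, requires no regularity and holds for all $n\ge2$.

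**7.2 Proposition.** *An irreducible hypersurface $C\subset B$ is flat if and only if some holomorphic mapping $R:D\to B$, different from $f$, agrees with $f$ on $f^{-1}(C)$. In particular, $f(V)$ is flat if $f^{-1}(f(V))=V$ and $V$ is a holomorphic retract of $D$.*

*Proof.* If $C$ is flat, compose $f$ with a holomorphic retraction of $B$ onto $C$.

Conversely, given $R$, put $\tilde R(y)=m^{-1}\sum_{f(x)=y}R(x)$, counting multiplicities. This is a holomorphic self-mapping of $B$ that fixes $C$ pointwise. Its fixed point set is an affine slice of $B$ [Ru, Theorem 8.2.3]. So either $C$ is flat or $\tilde R$ is the identity. In the second case,
$$\frac1m\sum_{f(x)=y}|R(x)-y|^2=\frac1m\sum_{f(x)=y}|R(x)|^2-|y|^2\le1-|y|^2 .$$
Then $R-f$ tends to zero at $\partial D$, so $R=f$, a contradiction.

For the last assertion, let $R$ be the retraction followed by $f$. ∎

**7.3 Example.** Consider (1.1) for any $n\ge2$. Under the dilations $(z_1,z')\mapsto(t^2z_1,t^kz')$, $t>0$, the function $|f_*|^2$ becomes
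$$t^{4k}|z_1^k+z_2^2|^2+t^{2k}|z'|^2 .$$
For $z\ne0$ this has positive derivative in $t$. So $D_*$ is a bounded contractible pseudoconvex domain with smooth real analytic boundary.

The mapping $f_*$ is proper of degree $k$. Its branch locus $V=\{z_1=0\}$ is smooth and has multiplicity $k$. The boundary of $V$ is the connected manifold $\{z_1=0,\ |z_2|^4+|z'|^2=1\}$, and it is the full preimage of its image. For $n=2$, all hypotheses of Theorems 1 and 2 of [KLS] therefore hold.

A factorization through $\mathcal E_k$ would have $\deg g=1$ and hence flat critical values. But $f_*(V)=\{y_1=y_2^2\}\cap B$ is not flat.

Suppose next that $g:D_*\to\mathcal E_j$ is biholomorphic for some $j$. Near a generic boundary point, $f_*$ and $\varphi_j\circ g$ differ by a local biholomorphism preserving the sphere. This extends to an automorphism of $B$ by the Poincaré–Alexander theorem [Al]. Again $f_*(V)$ would be flat. So $D_*$ is not biholomorphic to any Thullen domain.

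For $n=2$, $V$ is a disc and the weakly pseudoconvex points form a circle. Thus Theorems 1, 2 and 3 of the present paper all fail in dimension two.

**7.4 Example.** Let $0<c<1/4$, and put
$$f(z)=\big(z_1^2/(z_1-c),\ z'\big),\qquad D=\{|f|<1\}.$$
The first component has critical points $0$ and $2c$, with critical values $0$ and $4c$. So $D$ is a bounded domain with real analytic boundary and the homotopy type of an annulus, and $f$ has degree two.

The component $\{z_1=0\}$ of $Z_f$ satisfies (1) with $k=2$, and it satisfies (2). A factorization through $\mathcal E_2$ would make $Z_f$ irreducible, yet $Z_f$ has two components, both balls. So neither the hypothesis on $H^1$ in Theorem 1 nor irreducibility in Theorem 2 can be omitted.

**7.5 Example.** Let
$$f(z)=(z_1^2,\ \sqrt2z_1z_2+z_3^2,\ z_2^2),\qquad D=\{|f|<1\}\subset\mathbb C^3.$$
By homogeneity, $D$ is starlike with real analytic boundary. We have $J=-8z_1z_2z_3$. The component $V=\{z_3=0\}$ is the unit ball $B^2$, and $f(V)$ is the cone $y_2^2=2y_1y_3$. So the exceptional case of 4.4 Theorem occurs when (1) is not assumed.
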